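\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\renewcommand{\O}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\ram}{\mathrm{ram}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\vt}{\mathrm{vert}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
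\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Deformations of morphisms and unirational fibers]{Deformations
of surjective morphisms and a fibration with unirational fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every normal projective variety a canonical fibration that
refines the rationally connected quotient, and prove that its fibers are
unirational if the variety is smooth. Up to automorphisms of the
maximally \'etale cover, all deformations of a surjective morphism are
vertical for this fibration. More precisely, a finite \'etale cover of
the Hom-scheme, with its nilpotents, is a homogeneous bundle over an
Abelian variety whose fiber is supported on the vertical deformations.
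This strengthens, and in one point corrects, a theorem of Kebekus and
Peternell. The fibers of the fibration need not be stably rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

We study deformations of a surjective morphism whose source and target
are kept fixed. The setting is as follows.

\begin{assumption}\label{ass}
Let $f:X\to Y$ be a surjective morphism of normal complex projective
varieties. Let $X\xrightarrow{\alpha}Z\xrightarrow{\beta}Y$ be its
maximally \'etale factorization \cite{KP08}: among the finite normal
covers of $Y$ that are \'etale in codimension one, $\beta$ is the largest
through which $f$ factors. Set $G:=\Aut^0(Z)$, and let $L\subset G$ be
the largest connected linear subgroup. We write $\Hom_f(X,Y)$ for the
connected component of the Hom-scheme that contains $f$.
\end{assumption}

Kebekus and Peternell \cite[Thm.~1.10]{KP08} describe the normalization of
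$\Hom_f(X,Y)$ in terms of $G$ and of the deformations that are vertical
for the maximal rationally connected (MRC) fibration. We replace that
fibration by a finer one, whose fibers are unirational when $Y$ is
smooth, and we decompose the Hom-scheme itself.

\subsection{The deformation fibration}

An infinitesimal deformation of a finite surjective morphism onto $Z$ can
be viewed as a \emph{multivalued vector field} on $Z$. These fields form
a module $\fV(Z)$ over the absolute Galois group of $\C(Z)$. Let
$\fV^{\ram}(Z)$ be the sum of the irreducible submodules that ramify along
some divisor of $Z$. Section~\ref{sec:multi} has the precise definitions.

\begin{thm}\label{thm:fib}
Let $Z$ be a normal projective variety and $L$ the largest connected
linear subgroup of $\Aut^0(Z)$. The foliation generated by
$\fV^{\ram}(Z)$ and $\Lie L$ is induced by a dominant rational map
$u_Z:Z\dashrightarrow U_Z$ with rationally connected general fibers.
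If $Z$ is smooth, then the general fibers of $u_Z$ are unirational.
\end{thm}

We call $u_Z$ the \emph{deformation fibration}. Its existence follows
quickly from known positivity results. The main work lies in the last
assertion, which rests on the following criterion. Both are proved in
Section~\ref{sec:unirat}.

\begin{thm}\label{thm:crit}
Let $Y$ be a rationally connected projective manifold. If no non-constant
rational function is annihilated by all multivalued vector fields on $Y$,
then $Y$ is unirational.
\end{thm}

For instance, a rationally connected manifold $Y$ is unirational as soon
as $f^*T_Y$ is generically generated by global sections for one
surjection $f:X\to Y$.

\subsection{Decomposition of the Hom-scheme}

Set $G_{\vt}:=\{\gamma\in G\mid u_Z\circ\gamma=u_Z\}$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass}, the following holds.
\begin{enumerate}
\item Composition with $\beta$ is a finite \'etale Galois covering of
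schemes,
\[
\eta:\Hom_\alpha(X,Z)\to\Hom_f(X,Y),
\]
whose group is a subgroup of $\Aut(Z/Y)$.
\item The identity component of $G_{\vt}$ is $L$, so $G/G_{\vt}$ is an
Abelian variety. There is a $G_{\vt}$-stable closed subscheme
$H\subset\Hom_\alpha(X,Z)$, whose closed points are the morphisms $g$ with
$u_Z\circ g=u_Z\circ\alpha$, such that
\[
G\times^{G_{\vt}}H\to\Hom_\alpha(X,Z),\qquad
(\gamma,g)\mapsto\gamma\circ g
\]
is an isomorphism of schemes.
\item If $Y$ is smooth, the general fibers of $u_Z$ are unirational.
\end{enumerate}
\end{thm}

The first two statements are shown in Section~\ref{sec:decomp}. The third
is contained in Theorem~\ref{thm:fib}, because $\beta$ is \'etale when $Y$
is smooth. It is sharp in the sense that ``unirational'' cannot be
replaced by ``stably rational'', for any choice of fibration
(Example~\ref{ex:saltman}).

\begin{rem}
If $G=T\cdot L$ for an Abelian subvariety $T\subset G$, then
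Theorem~\ref{thm:main} gives a finite \'etale surjection
$T\times H\to\Hom_f(X,Y)$. For the normalization and the MRC fibration,
such a product decomposition is stated without this hypothesis in
\cite[Thm.~1.10]{KP08}; we refer to the arXiv version throughout. The
proof there takes the existence of $T$ for granted.
Example~\ref{ex:ruled} shows that the statement can fail, so a twisted
product is necessary.
\end{rem}

\begin{rem}
We do not know whether the fibers of $u_Z$ are unirational for singular
$Z$. Also, verticality is asserted only for the closed points of $H$.
\end{rem}

\subsection{Earlier work}

If $Y$ is not uniruled, then $\Hom_f(X,Y)$ is an Abelian variety, by
Hwang, Kebekus and Peternell \cite{HKP06}. If $Y$ is a Fano manifold of
Picard number one whose variety of minimal rational tangents is finite or
non-linear, then all deformations of $f$ come from $\Aut^0(Y)$. This is
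due to Hwang and Mok \cite{HM03,HM04} and, scheme-theoretically, to Hwang
\cite{Hwa09}. The case $b_2=b_4=1$, $Y\ne\PP^n$, is treated in
\cite{Hwa07}. For arbitrary targets, \cite{KP08} is the closest result
known to us. Unirationality is generally expected to be much more
restrictive than rational connectedness. The preprint \cite{Mag26} claims
the opposite; nothing here depends on it.

The trace decomposition and the positivity argument used below come from
\cite{HKP06,KP08}. The pairing of multivalued vector fields with conormal
sections of minimal rational curves, and its use near the branch divisor,
are due to Hwang \cite{Hwa07,Hwa09}. Composing sprays is an idea of Gromov
\cite{Gro89}.

\section{Known facts}

Rational connectedness is understood birationally. We freely use that
rationally connected manifolds are simply connected, and that a fibration
with rationally connected base and general fiber has rationally connected
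total space \cite{GHS03}.

\subsection{Finite morphisms and positivity}

\begin{fact}[{\cite[Thms.~1.7 and 4.1]{KP08}}]\label{f:KP}
Under Assumption~\ref{ass}, the map $\eta$ is proper and surjective, and
$\beta\circ g$ is a maximally \'etale factorization for every
$g\in\Hom_\alpha(X,Z)$. The dual of $f_*\O_X/\beta_*\O_Z$ is ample on a
general complete intersection curve of high degree.
\end{fact}

\begin{fact}[{\cite{BM16}, \cite[Thm.~1]{KST07}}]\label{f:BM}
Let $C$ be a complete curve in the smooth locus of a normal projective
variety, and $\sF$ a foliation that is regular along $C$, with $\sF|_C$
ample. Then the leaf through a general point of $C$ is algebraic and
rationally connected.
\end{fact}

\begin{fact}[{\cite[Thm.~2.1]{BCE02}}]\label{f:nef}
For a nef divisor $N$ on a projective manifold, there is an almost
holomorphic fibration such that $N$ is numerically trivial on the general
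fiber and positive on each non-contracted irreducible curve through a very
general point.
\end{fact}

\begin{fact}[\cite{OT87}]\label{f:OT}
Let $\BB\subset\C^n$ be a ball, $\Omega$ a Stein manifold and
$\pi:\Omega\to\BB$ a local biholomorphism with finite fibers. Each
function $\psi_0$ on a fiber of $\pi$ extends to some $\psi\in\O(\Omega)$
with $\int_\Omega|\psi|^2\,\pi^*d\lambda\le c\sum|\psi_0|^2$, where $c$
depends only on $\BB$.
\end{fact}

This is the Ohsawa--Takegoshi theorem, applied once for each coordinate.

\subsection{Algebraic groups and vector fields}

\begin{fact}[{\cite[Thm.~2]{Bri10}}]\label{f:Brion}
Let $Z$ be normal and projective, and $L\subset G=\Aut^0(Z)$ as above.
There is a $G$-equivariant morphism from $Z$ to an Abelian variety $G/G'$,
where $G'$ contains $L$ with finite index. Consequently, a vector field on
$Z$ that is tangent to a fibration with rationally connected fibers
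belongs to $\Lie L$.
\end{fact}

\begin{fact}\label{f:groups}
Let $k$ be a field of characteristic zero. A connected linear algebraic
$k$-group is $k$-unirational \cite[Thm.~18.2]{Bor91}. A homogeneous space
of such a group has a $k$-point if a smooth compactification of it has one
\cite{Flo06}; it is then $k$-unirational.
\end{fact}

\begin{fact}[{\cite{Sei66}, \cite[Sect.~4]{GKK10}}]\label{f:lift}
Vector fields on open subsets of a variety lift to its normalization, and
from there to the functorial resolution of singularities. The latter
commutes with \'etale base change and is an isomorphism over the smooth
locus.
\end{fact}

We call the composition of these two steps the \emph{canonical
resolution}. Note also that a vector field on a normal variety lifts to a
finite normal cover if it is tangent to the branch divisor, as one checks
in codimension one.

\subsection{Minimal rational curves}

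A \emph{minimal family} on a projective manifold $F$ is a covering
irreducible component $\sK$ of the space of rational curves such that the
family $\sK_y$ of members through a general point $y$ is proper. Its
evaluation map is then proper over a dense open subset. A general member
is free. It avoids any given subset of codimension two and meets any given
reduced divisor transversally. We write $T_F|_C$ for the pull-back to the
normalization of $C$.

\begin{fact}\label{f:linear}
Let $y\in F$ be general. Suppose that a non-zero vector of $T_yF$ lies in
the ample part of $T_F|_C$ for a Zariski dense set of curves $C$ in one
component of $\sK_y$. Then the variety of minimal rational tangents is a
union of linear spaces (\cite[Prop.~13]{HM04}, see the proof of
\cite[Prop.~2.1]{Hwa09}). In that case there are a $\PP^d$-bundle $U\to T$
and an \'etale morphism $U\to F$ such that the general members of $\sK$
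are the images of lines in the fibers (\cite[Thm.~3.1]{Ara06}, see also
\cite{Hwa07}). Distinct points of $U$ over $y$ give distinct subspaces
$T_{U/T}\subset T_yF$ \cite[Thm.~1]{HM04}.
\end{fact}

The morphism $U\to F$ is \'etale after shrinking $T$ because lines have
the same anticanonical degree $d+1$ in $U$ and in $F$.

We say that finitely many covering families of irreducible curves
\emph{connect} a variety if every rational function that is constant on
their general members is constant. Two general points are then joined by a
chain of members of bounded length, see \cite[Sect.~IV.4]{Kol96}. If the
curves are rational, the variety is rationally connected, because the MRC
fibration contracts them.

\section{Multivalued vector fields}\label{sec:multi}

\subsection{Setup and notation}

Let $Y$ be a normal projective variety, $K=\C(Y)$ and
$\Gamma=\Gal(\bar K/K)$.

\begin{defn}
A \emph{multivalued vector field} on $Y$ is a derivation
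$\sigma\in\Der_\C(\bar K)$ such that $\sigma(h)$ is integral over
$\O_{Y,y}$ for all $y\in Y$ and $h\in\O_{Y,y}$. These form a
$\C[\Gamma]$-module $\fV(Y)$. A \emph{system} is a finite-dimensional
submodule.
\end{defn}

Stabilizers are open, so $\fV(Y)$ is a direct sum of irreducible systems.
If $g:X\to Y$ is finite and surjective, with $X$ normal, then
$\Hom(g^*\Omega^1_Y,\O_X)$ is the subspace of $\fV(Y)$ fixed by
$\Gal(\bar K/\C(X))$.

For a system $V$, let $\pi_V:X_V\to Y$ be the normal Galois cover whose
group is the image of $\Gamma$ in $GL(V)$, and let $B_V$ be its branch
divisor. Near a smooth point outside $B_V$, the elements of $V$ become
holomorphic vector fields, the \emph{branches} of $V$. Sorting the
irreducible systems by whether or not $B_V$ is non-empty, we get
\[
\fV(Y)=\fV^{\ram}(Y)\oplus\fV^{\unr}(Y).
\]

Let $\sM_V\subset T_Y$ be the coherent subsheaf generated by the
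derivations $\lambda\circ\sigma$, where $\sigma\in V$ and $\lambda$ is a
local section of $(\pi_{V*}\O_{X_V})^\vee$. Where $\pi_V$ is \'etale, it is
generated by the branches. Near a general point of a prime divisor
$E=\{z=0\}$, each branch has the form
\begin{equation}\label{eq:puiseux}
\sigma=\sum_{a=0}^{m-1}z^{a/m}v_a
\end{equation}
with holomorphic vector fields $v_a$. The summands are eigenvectors of the
local monodromy, hence again branches of $V$. The fields $v_a$ obtained
from all branches generate $\sM_V$.

A subvariety is \emph{$V$-invariant} if $\sM_V$ preserves its ideal. If it
meets the smooth locus outside $B_V$, this means that the branches are
tangent to it at a general point. By \eqref{eq:puiseux}, the divisor $E$
is invariant if and only if $\sigma(z)/z$ is bounded near a general point
of $E$ for all branches $\sigma$.

Set $\sL_1:=\sM_V$ and $\sL_{i+1}:=\sL_i+[\sM_V,\sL_i]$. The bracket
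induces $\O_Y$-linear surjections
\begin{equation}\label{eq:bracket}
\sM_V\otimes\sL_i\twoheadrightarrow\sL_{i+1}/\sL_i .
\end{equation}
The union $\sL_V$ of the $\sL_i$ is coherent and involutive. Its
saturation $\sF_V$ is the foliation generated by $V$. The foliation
generated by an arbitrary submodule of $\fV(Y)$ is that of a sufficiently
large system in it. We say that a submodule \emph{generates} if this
foliation is $T_Y$. A \emph{first integral} is a non-constant rational
function annihilated by the submodule.

\subsection{Existence of the deformation fibration}

\begin{lem}\label{lem:RC}
Let $V\subset\fV^{\ram}(Y)$ be a system, and $p:Y^+\to Y$ a finite normal
cover, possibly the identity, whose branch divisors are $V$-invariant.
Then the general leaf of the foliation induced by $\sF_V$ on $Y^+$ is
algebraic and rationally connected.
\end{lem}

\begin{proof}
Let $N\subset\Gal(X_V/Y)$ be generated by the inertia groups of divisors.
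Then $X_V/N\to Y$ is the maximally \'etale factor of $\pi_V$. Let
$\sQ\subset\pi_{V*}\O_{X_V}$ be the kernel of averaging over $N$. As
$V^N=0$, each $\sigma\in V$ maps $\O_Y$ into $\sQ$. Thus $\sM_V$ is a
quotient of $V\otimes\sQ^\vee$, and by Fact~\ref{f:KP} it is ample on a
general complete intersection curve $C$. By \eqref{eq:bracket} and
induction, $\sL_V|_C$ is ample too.

Local sections of $\sL_V$ lift to $Y^+$. Along $p^{-1}(C)$, the induced
foliation is therefore regular and contains $p^*\sL_V$ as a subsheaf of
full rank. It is thus ample there, and Fact~\ref{f:BM} applies.
\end{proof}

\begin{cor}\label{cor:alg}
Let $L\subset\Aut^0(Y)$ be a connected linear algebraic subgroup, and
$\mathfrak A\subset\fV^{\ram}(Y)$ an $L$-stable submodule. The foliation
generated by $\mathfrak A$ and $\Lie L$ is induced by a rational map with
rationally connected general fibers.
\end{cor}

\begin{proof}
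By Lemma~\ref{lem:RC}, the general leaves $\Lambda$ of $\mathfrak A$ are
the rationally connected fibers of an $L$-equivariant rational map. Compose
it with the rational quotient of its base by $L$. The new fibers are the
closures of the sets $L\cdot\Lambda$, which are dominated by
$L\times\Lambda$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:fib}. By construction,
$\Aut(Z)$ preserves the fibration $u_Z$.

\subsection{Restriction to invariant subvarieties}

For the rest of this section, $Y$ is smooth. Multivalued vector fields on
a singular variety need not lift to any resolution. The next lemma
overcomes this for invariant subvarieties of $Y$.

\begin{lem}\label{lem:bounded}
Let $V$ be a system, $\sigma\in V$, and let $v_1,\dots,v_r$ generate
$\sM_V$ near $y_0\in Y$. There is a constant $c$ such that, for all
$y\notin B_V$ near $y_0$, each branch of $\sigma$ at $y$ is congruent modulo
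$\mathfrak m_y\sM_V$ to a sum $\sum a_iv_i$ with $a_i\in\C$ and
$|a_i|\le c$.
\end{lem}

\begin{proof}
Let $\BB$ be a small coordinate ball about $y_0$. The manifold
$\Omega:=\pi_V^{-1}(\BB\setminus B_V)$ is Stein, and a branch at $y$
corresponds to a point $x\in\Omega$ over $y$. By Fact~\ref{f:OT}, there is
a function $\psi\in\O(\Omega)$, of uniformly bounded $L^2$-norm, that
equals $1$ at $x$ and vanishes at the other points over $y$.

For a local section $h$ of $\pi_{V*}\O_{X_V}$, the trace
$\operatorname{tr}(\psi h)$ is holomorphic off $B_V$ and locally square
integrable, hence holomorphic. So $w:=\operatorname{tr}(\psi\sigma)$ is a
holomorphic section of $\sM_V$ over $\BB$. It is congruent to the given
branch modulo $\mathfrak m_y\sM_V$, and its $L^2$-norm is bounded
independently of $x$.

The map $\O(\BB)^r\to\sM_V(\BB)$ is surjective by Cartan's Theorem~B, and
its target is closed in the Fr\'echet space $T_Y(\BB)$. By the open mapping
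theorem we can write $w=\sum a_iv_i$ with holomorphic functions $a_i$ that
are uniformly bounded on a smaller ball. Evaluate them at $y$.
\end{proof}

\begin{cor}\label{cor:restrict}
Let $p:Y'\to Y$ be a morphism of projective manifolds that is birational
onto its image, with $p(Y')\not\subset B_V$. If all local sections of
$\sM_V$ lift to $Y'$, then the branches of $V$ lift to a system on $Y'$.
This applies to the canonical resolution of any $V$-invariant subvariety
not contained in $B_V$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:bounded}, the value of a lifted branch at a general point
is a locally bounded combination of the lifts of the $v_i$. Locally
bounded algebraic functions are integral. The last assertion follows from
Fact~\ref{f:lift}.
\end{proof}

\begin{cor}\label{cor:free}
If $\sL_V=T_Y$ at a point $y\notin B_V$, then every rational curve
$c:\PP^1\to Y$ through $y$ is free.
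\end{cor}

\begin{proof}
Let $\theta:c^*\sM_V\to\O(-1)$ be a homomorphism and $\sigma\in V$. By
Lemma~\ref{lem:bounded}, the multivalued section $\theta(\sigma)$ of
$\O(-1)$ is locally bounded. Its elementary symmetric functions are
sections of negative line bundles, so it vanishes. Hence $\theta=0$, and
$c^*\sM_V$ is nef modulo torsion. By \eqref{eq:bracket}, the same holds for
$c^*\sL_V$, which maps generically onto $c^*T_Y$.
\end{proof}

\subsection{A criterion for invariance}

\begin{lem}\label{lem:log}
Let $D$ be an effective divisor on $Y$, and $p:F\to Y$ a morphism from a
normal projective variety with $p(F)\not\subset D$. Assume that $F$ is
connected by families of curves $C$ with $p^*D\cdot C=0$. Then for every
$\sigma\in H^0(F,p^*T_Y)$ and every local equation $z$ of $D$, the function
$\sigma(z)/z$ is regular on the corresponding open subset of $F$.
\end{lem}

\begin{proof}
A different choice of $z$ changes $\sigma(z)/z$ by a regular function. In
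particular, the ideals $(z,\sigma(z))$ glue. After blowing up, we may
assume that $F$ is smooth and that this ideal is invertible. Then
$\sigma(z)/z=a/b$, where $b$ is a local equation of an effective divisor
$N\le p^*D$ and $a$ has no zeros on $N$. These functions glue to a nowhere
vanishing section of $\O_F(N)/\O_F=\O_N(N)$. So $N$ has degree zero on all
curves in its support, and is therefore nef. Since $N\cdot C=0$, the
fibration of Fact~\ref{f:nef} is constant. Thus $N\equiv0$, and $N=0$.
\end{proof}

\section{Decomposition of the Hom-scheme, Proof of
Theorem~\ref{thm:main}}\label{sec:decomp}

We work under Assumption~\ref{ass} and write $u=u_Z$.

\subsection{The composition morphism}

Let $g\in\Hom_\alpha(X,Z)$ and $f':=\beta\circ g$, and let $R$ be a local
Artin $\C$-algebra. A deformation of $f'$ over $R$ is given by an algebra
homomorphism $\O_Y\to f'_*\O_X\otimes R$. Lifting it to a deformation of $g$
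means extending this homomorphism to $\beta_*\O_Z$, compatibly with $g$.
There is a unique extension over the open set where $\beta$ is \'etale. The
complement has codimension at least two and $f'_*\O_X$ is reflexive, so
there is a unique extension over $Y$. Hence $\eta$ is \'etale.

By Fact~\ref{f:KP}, $\eta$ is finite and surjective, and two points in one
fiber give maximally \'etale factorizations of the same morphism. They
therefore differ by a unique element of $\Aut(Z/Y)$. So $\eta$ is Galois,
and its group is the stabilizer of the component $\Hom_\alpha(X,Z)$.

\subsection{Decomposition of the underlying set}

Let $g\in\Hom_\alpha(X,Z)$. An infinitesimal deformation $\sigma$ of $g$ is
a derivation $\O_Z\to g_*\O_X$, that is, an element of $\fV(Z)$ defined over
the Stein factorization of $g$. Its two components are defined there as
well. As $g$ factors through no non-trivial cover that is \'etale in
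codimension one, the unramified component is defined over $\C(Z)$. Thus
\begin{equation}\label{eq:inf}
\sigma=\xi+\sigma^{\ram},
\end{equation}
where $\xi\in\Lie G$ is the mean of the branches of $\sigma$, and
$\sigma^{\ram}$ is tangent to the fibers of $u$.

Let $(g_t)$ be a holomorphic disk in $\Hom_\alpha(X,Z)$, and let $\xi_t$ be
the mean of $\dot g_t$. It depends holomorphically on $t$, as one sees by
evaluating at finitely many general points of $Z$. Solve
$\dot\gamma_t=\xi_t\circ\gamma_t$, $\gamma_0=\mathrm{id}$, in $G$. By
\eqref{eq:inf}, the derivative of $\gamma_t^{-1}\circ g_t$ is tangent to the
fibers of $u$, so $u\circ\gamma_t^{-1}\circ g_t=u\circ g_0$. Any two points
of $\Hom_\alpha(X,Z)$ are joined by a chain of disks. On closed points, we
conclude that
\begin{equation}\label{eq:set}
\Hom_\alpha(X,Z)=G\cdot H_{\vt},\qquad
H_{\vt}:=\{g\mid u\circ g=u\circ\alpha\}.
\end{equation}
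The set $H_{\vt}$ is closed. Since every $g$ is surjective, a translate
$\gamma H_{\vt}$ meets $H_{\vt}$ only if $\gamma\in G_{\vt}$, and then the two
sets agree.

\subsection{The scheme structure}

Let $\psi:Z\to G/G'$ be as in Fact~\ref{f:Brion}. It contracts the fibers of
$u$, so $L\subset G_{\vt}\subset G'$. Fix $x_0\in X$ and consider the
$G$-equivariant morphism of schemes
\[
\tau:\Hom_\alpha(X,Z)\to G/G',\qquad
g\mapsto\psi(g(x_0))-\psi(\alpha(x_0)).
\]
If $H'$ denotes its scheme-theoretic fiber over $0$, then
$\Hom_\alpha(X,Z)\cong G\times^{G'}H'$. We have $H_{\vt}\subset H'$. By
\eqref{eq:set}, the underlying set of $H'$ is the disjoint union of the
finitely many closed sets $\gamma H_{\vt}$, for $\gamma\in G'/G_{\vt}$. Hence
$H_{\vt}$ underlies an open and closed subscheme $H\subset H'$, and
$H'\cong G'\times^{G_{\vt}}H$. This proves statements (1) and (2) of
Theorem~\ref{thm:main}. \qed

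\subsection{Two examples}

In both, $X=Y=Z$ and $f=\mathrm{id}$, so $\Hom_f(X,Y)=G$.

\begin{example}\label{ex:ruled}
Let $N$ be a non-torsion line bundle of degree zero on an elliptic curve
$E$, and $Y=\PP(\O\oplus N)$. Then $G$ is an extension of $E$ by $\C^*$
\cite{Mar71}, acting simply transitively on the complement of the two
distinguished sections. This complement contains no complete curve, since
$N$ is not torsion. So $G$ contains no non-trivial Abelian subvariety. The
deformations that are vertical over $E$ form a curve in the surface $G$. The
\'etale morphism asserted in \cite[Thm.~1.10]{KP08} therefore cannot exist.
\end{example}

\begin{example}\label{ex:saltman}
By Saltman \cite{Sal84}, there are finite subgroups $\Delta\subset SL_n$
such that $SL_n/\Delta$ is not stably rational. Let $Y$ be a smooth
equivariant projective compactification. Then $G$ is linear and has no
non-trivial Abelian variety as a quotient. In any decomposition as in
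Theorem~\ref{thm:main}, all of $G$ must be vertical. The fibration is then
constant, with fiber $Y$.
\end{example}

\section{Manifolds connected by minimal rational curves}\label{sec:spray}

Let $k$ be a finitely generated field over $\C$, and $F$ a smooth,
projective, geometrically connected $k$-variety. Write $\bar F=F_{\bar k}$,
$K=k(F)$ and $\Gamma=\Gal(\bar K/K)$, and let $\zeta\in F(K)$ be the generic
point. The fields $\bar k$ and $\bar K$ are abstractly isomorphic to $\C$, so
the preceding results apply over them. A \emph{spray} is a $K$-rational map
$s:\A^m_K\dashrightarrow F_K$ that is defined at $0$ and satisfies
$s(0)=\zeta$. Equivalently, it is a rational map
$F\times\A^m\dashrightarrow F$ with $s(y,0)=y$ for general $y$.

\begin{prop}\label{prop:spray}
If $\bar F$ is connected by minimal families and $\fV(\bar F)$ generates,
then there is a dominant spray $\A^m_K\dashrightarrow F_K$.
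\end{prop}

The point is that the spray is defined over $K$ itself. The proof occupies
the rest of this section.

\subsection{Reduction to an irreducible module}

Choose a spray $s$ for which $S_y:=\overline{s(y,\A^m)}$ has the largest
possible dimension for general $y$. If $s'$ is another spray, so is
$s'(s(y,a),b)$. By maximality, $s'(y',\A^{m'})\subset S_y$ for $y'=y$ and for
general $y'\in S_y$. Taking $s'=s$ gives $S_{y'}=S_y$. So the $S_y$ are the
fibers of a rational map, and every spray is vertical for this map.

The group $\Gamma$ acts $k$-linearly on $\fV(\bar F)\subset\Der_k(\bar K)$,
with open stabilizers. It therefore suffices to find, for each irreducible
$k[\Gamma]$-submodule $V$, a spray whose image closure is tangent to $V$ at
$\zeta$. Fix such a $V$. Branch divisors and invariance will refer to the
system $\bar V:=\bar k\cdot V$ on $\bar F$.

\subsection{The case of an invariant branch divisor}

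Assume that all components of $B_{\bar V}$ are invariant. Let $X\to F$ be
the normal Galois cover whose group $\Delta$ is the image of $\Gamma$ in
$GL_k(V)$. The components of $X_{\bar k}$ are copies of $X_{\bar V}$. By
invariance, the elements of $V$ are regular vector fields on $X$.

Either $\bar V\subset\fV^{\ram}(\bar F)$, or $X_{\bar V}=\bar F$, because
$\bar F$ is simply connected. In both cases $V$ is tangent to a fibration of
$X_{\bar k}$ with rationally connected fibers; in the first case this is
Lemma~\ref{lem:RC}. Fact~\ref{f:Brion} gives $V\subset\Lie L_X$, where $L_X$
is the largest connected linear subgroup of $\Aut^0_k(X)$.

The morphism $L_X\times X\to X\to F$ is invariant under the action
$\delta(l,x)=(\delta l\delta^{-1},\delta x)$ of $\Delta$. Over the generic
point of $X$, it descends to a $K$-morphism $L'\to F_K$, where $L'$ is a
$K$-form of $L_X$. This morphism sends the identity to $\zeta$, and its
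image is tangent to $V$. By Fact~\ref{f:groups} there is a dominant rational
map $\A^m_K\dashrightarrow L'$. After translations, it sends $0$ to the
identity. The composition is the required spray.

\subsection{The remaining case: a web of projective spaces}

From now on, let $E$ be a component of $B_{\bar V}$ that is not invariant.
The components of the preimages of minimal rational curves connect
$X_{\bar V}$, as one sees by taking characteristic polynomials of rational
functions. Lemma~\ref{lem:log}, applied to $X_{\bar V}\to\bar F$, therefore
yields a minimal family $\sK$ whose members satisfy $E\cdot C>0$.

We first follow \cite[Sect.~2]{Hwa09}. Fix a general point
$x\in X_{\bar V}$, its image $y$, and a component of $\sK_y$. A general curve
$C$ in this component meets $E$ transversally. The component $C'$ of its
preimage through $x$ is thus stable under a deck transformation
$\delta\ne1$, and one $\delta$ serves for a Zariski dense set of curves $C$.
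Choose $\sigma\in V$ not fixed by $\delta$. For every global section $\omega$
of $\Omega^1_{\bar F}|_C$, the function $\omega(\sigma)$ is constant on $C'$.
So the non-zero vector $\sigma(\delta x)-\sigma(x)$ is annihilated by all
$\omega$, and lies in the ample part of $T_{\bar F}|_C$.
Fact~\ref{f:linear} now provides a $\PP^d$-bundle $U\to T$ and an \'etale
morphism $U\to\bar F$.

Embed $\bar k(U)$ in $\bar K$ over $\bar k(F)$. Then $T_{U/T}$ defines a
$\bar K$-subspace of $\Der_k(\bar K)$. Let $(\sP_j)_{j\in J}$ be its finitely
many distinct $\Gamma$-conjugates, and $U_j\to T_j$ the conjugate bundles.
The subspace $\sP_j$ determines both $\bar k(U_j)$, which is its field of
definition over $\bar k(F)$, and its field of constants
$\overline{\bar k(T_j)}$. Let $N_j\subset\Gamma$ be the subgroup that fixes
both fields pointwise. Its action on $V$ is the monodromy along a general
fiber of $U_j\to T_j$. Set
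\[
V_j:=\sum_{\gamma\in N_j}(\gamma-1)V .
\]
Then $\gamma V_j=V_{\gamma j}$ for $\gamma\in\Gamma$, and $V_j$ has no
non-zero $N_j$-invariants.

\begin{claim}\label{cl:comm}
We have $V_j\subset\sP_j$. For $i\ne j$, we have $\sP_i\cap\sP_j=0$ and
$[V_i,V_j]=0$.
\end{claim}

\begin{proof}
For $\sigma\in V$ and $h\in\bar k(T_j)$, the function $\sigma(h)$ is integral
along a general fiber of $U_j\to T_j$, hence constant along it. So $\sigma$
preserves $\overline{\bar k(T_j)}$. This gives $V_j\subset\sP_j$ and
$[V,\sP_j]\subset\sP_j$. In particular, $[V_i,V_j]\subset\sP_i\cap\sP_j$.

The rest is as in \cite{Hwa07}. If $\sP_i\cap\sP_j\ne0$, the fiber product
over $\bar F$ of the two immersed projective spaces through a general point
contains a complete curve through that point. On this curve, the ample
tangent bundle of the first space maps to zero in the trivial normal bundle
of the second. Hence $\sP_i=\sP_j$.
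\end{proof}

\begin{claim}\label{cl:direct}
We have $V=\bigoplus_jV_j$, and $N_i$ acts trivially on $V_j$ for $j\ne i$.
\end{claim}

\begin{proof}
Let $i$ be the index with $U_i=U$. As $E\cdot C>0$, some divisor of $U_i$
over $E$ dominates $T_i$. Extend its valuation to a valuation $w$ of
$\bar K$, with inertia group $I$ over $\bar k(F)$. The group $I$ acts
non-trivially on $V$.

Suppose that $w$ is trivial on $\bar k(T_j)$. Then $w$ has a center on
$U_j$. Since $U_j\to\bar F$ is \'etale, $I$ fixes $\bar k(U_j)$. It also fixes
$\overline{\bar k(T_j)}$, which embeds in the residue field. So
$I\subset N_j$, and $0\ne(I-1)V\subset V_j$. This holds for $j=i$, and by
Claim~\ref{cl:comm} for no other index. In particular $V_i\ne0$, and
$V=\sum_jV_j$ by irreducibility.

For $j\ne i$ we can thus pick $t\in\bar k(T_j)^*$ with $w(t)>0$. On a
suitable finite cover, choose local coordinates $s,x_2,\dots,x_n$ at a
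general point of the center of $w$, such that $z=s^m$ and the $x_l$ are
coordinates on $\bar F$, with $E=\{z=0\}$. Write $t=s^r\epsilon$, with $r>0$
and $\epsilon$ a unit. For $\sigma\in V_j$ we have
\[
0=\frac{\sigma(t)}t=\Bigl(r+s\frac{\partial_s\epsilon}\epsilon\Bigr)
\frac{\sigma(s)}s+\sum_{l\ge2}\frac{\partial_l\epsilon}\epsilon\,\sigma(x_l).
\]
Hence $\sigma(z)/z=m\,\sigma(s)/s$ is regular at $w$. Since $E$ is not
invariant, $\sum_{j\ne i}V_j\ne V$. This proper subspace contains the
submodule $\sum_l\bigl(V_l\cap\sum_{j\ne l}V_j\bigr)$, which must then be
zero. So the sum of the $V_j$ is direct.

Finally, let $i\ne j$ be arbitrary, $\gamma\in N_i$ and $\sigma\in V_j$. Then
$\gamma j\ne i$, and $\gamma\sigma-\sigma\in V_i\cap(V_{\gamma j}+V_j)=0$.
\end{proof}

\subsection{Construction of the spray, end of proof}

The branches of $V_j$ span a system without invariants on a general fiber
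$\PP^d$ of $U_j\to T_j$. By Bertini's theorem, a general line $\ell$ has
irreducible preimage in the associated cover. In the notation of the proof
of Lemma~\ref{lem:RC}, this gives $H^0(\ell,\sQ|_\ell)=0$, so
$\sQ^\vee|_\ell$ is ample. As in that proof, the foliation generated by $V_j$
is ample on $\ell$. Its first Chern class is thus at least its rank. Such a
foliation on $\PP^d$ is either $T_{\PP^d}$ or induced by a linear projection
\cite[Thm.~3.8]{DC05}, see also the introduction of \cite{AD13}.

Let $y\in\bar F$ be general. Let $\Lambda_j\cong\PP^e$ be the normalized
closure of the leaf of $V_j$ through $y$, with base point again called $y$.
Every $x_j\in\Lambda_j$ near $y$ equals $\Phi_j(y)$, where $\Phi_j$ is a
composition of short flows of branches of $V_j$ that can be chosen to depend
holomorphically on $x_j$. Flows belonging to different indices commute, by
Claim~\ref{cl:comm}. Therefore
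\[
\mu\bigl((x_j)_{j\in J}\bigr):=\Bigl(\prod_{j\in J}\Phi_j\Bigr)(y)
\]
is independent of the choices and defines a holomorphic germ
$\mu:\prod_j\Lambda_j\to\bar F$. It is the unique formal germ that sends the
base point to $y$ and relates each $\sigma\in V_j$, acting on the $j$-th
factor, to $\sigma$.

Fix $i$. By Claim~\ref{cl:direct}, the branches of $V_j$ for $j\ne i$ are
single-valued near the entire fiber of $U_i\to T_i$ through $y$. They are
projectable to $T_i$, so their flows map fibers isomorphically onto fibers.
Hence $\mu$ is rational in $x_i$ when the other variables are fixed. A
holomorphic germ that is separately rational is rational, by Hurwitz's
theorem \cite[Ch.~IX]{BM48}. So $\mu$ is a rational map.

Now perform this construction over $\bar K$, at the point $y=\zeta$. The
group $\Gamma$ permutes the pointed spaces $\Lambda_j$ and the spaces of
formal branches $V_j$ compatibly. Let $K'$ be the fixed field of the
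stabilizer of one index. A form of $\PP^e$ with a rational point is trivial,
so $\prod_j\Lambda_j$ descends to the Weil restriction $R_{K'/K}\PP^e$. By
its uniqueness, $\mu$ descends as well. Its restriction to an affine space
$R_{K'/K}\A^e$ centered at the base point is a spray whose image is tangent
to $\sum_jV_j=V$. Proposition~\ref{prop:spray} follows. \qed

\section{Unirationality, Proof of Theorems~\ref{thm:fib}
and~\ref{thm:crit}}\label{sec:unirat}

\subsection{Idea of proof}

We prove Theorem~\ref{thm:crit} by induction on $\dim Y$. Consider the
quotient $Y\dashrightarrow Q$ by all minimal rational curves. The multivalued
vector fields that are single-valued along its fibers make it a fiber
bundle over an open set, and Proposition~\ref{prop:spray} applies to the
generic fiber. If these fields leave a smaller subvariety invariant that
dominates $Q$, we apply the inductive hypothesis to a suitable one and use
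it for a base change. Otherwise we show that $Q$ is a point.

\subsection{Setup of notation}

Let $Y$ be as in Theorem~\ref{thm:crit}. It is simply connected, and
$\Aut^0(Y)$ is linear by Fact~\ref{f:Brion}. Thus
$\fV(Y)=\fV^{\ram}(Y)\oplus\Lie\Aut^0(Y)$, and Corollary~\ref{cor:alg} shows
that $\fV(Y)$ generates.

Let $\C(Q)\subset\C(Y)$ be the field of functions that are constant on the
general member of every minimal family. It is algebraically closed in
$\C(Y)$, and finitely many families suffice to define it. Let
$\phi:Y\dashrightarrow Q\subset\PP^M$ be an associated map. It need not be
almost holomorphic. Let $D$ be the member of its linear system that
corresponds to a general hyperplane. A general minimal rational curve $C$
avoids the indeterminacy locus and is contracted, so $D\cdot C=0$.

Let $Q^0\subset Q$ be a smooth dense open set that misses this hyperplane;
we shrink it when needed. Let $Y^0$ be its preimage in the domain of $\phi$.
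Let $Y^\nu$ be the normalized closure of the graph of $\phi$ in
$Y\times Q^0$, and $\hat Y$ its canonical resolution. Then $Y^0$ is the
complement of the preimage of $D$ in $\hat Y$. We may assume that
$\hat Y\to Q^0$ is smooth. Since $D\cdot C=0$, every minimal rational curve
that meets $Y^0$ lies in a fiber of $Y^0\to Q^0$. The geometric generic fiber
of $\hat Y\to Q^0$, and a very general fiber $F$, are therefore connected by
minimal families of $D$-degree zero.

For $\sigma\in\fV(Y)$ and $h\in\C(Q)$, the function $\sigma(h)$ is integral,
hence constant, along general minimal rational curves. So $\sigma$ restricts
to a derivation $\bar\sigma$ of $\overline{\C(Q)}$. Let $\fW\subset\fV(Y)$ be
the submodule of elements defined over $\C(Y)\cdot\overline{\C(Q)}$, and
$\fV'$ its complement. The map $\sigma\mapsto\bar\sigma$ is equivariant, so it
vanishes on $\fV'$. Choose a system $W\subset\fW$ that generates the same
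foliation as $\fW$, and a system $V'\subset\fV'$ such that $W\oplus V'$
generates.

\subsection{Local triviality}

\begin{lem}\label{lem:flows}
After shrinking $Q^0$, the branches of $W$ are projectable holomorphic
vector fields on $\hat Y|_\BB$ for every small ball $\BB\subset Q^0$. Their
projections and the iterated brackets of these span $T_{Q^0}$ at every point.
\end{lem}

\begin{proof}
After shrinking and a finite \'etale base change, each $\sigma\in W$ is a
rational vector field on $Y^\nu$ that maps functions pulled back from
$Y\times Q^0$ to regular functions. It is regular away from the preimage of
$D$, whose components may be assumed to dominate $Q^0$. By
Lemma~\ref{lem:log}, applied to a very general fiber, $\sigma(z)/z$ is regular
along these components, where $z$ is a local equation of $D$.

The map $Y^\nu\to Y\times Q^0$ is finite. At a general point of such a
component there are thus coordinates $s,x_2,\dots,x_n$ with $s^r=z$ and with
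the $x_l$ pulled back from $Y\times Q^0$. Both $\sigma(s)$ and the
$\sigma(x_l)$ are regular. So $\sigma$ is a vector field on $Y^\nu$, and it
lifts to $\hat Y$ by Fact~\ref{f:lift}. The last assertion holds on a dense
open set, because $W\oplus V'$ generates and $V'$ projects to zero.
\end{proof}

Composing flows, we obtain local trivializations
$\hat Y|_\BB\cong F\times\BB$. They also trivialize every closed subvariety of
$\hat Y$ to which the branches of $W$ are tangent.

\begin{lem}\label{lem:fiber}
The module $\fV(F)$ generates. If $W$ generates on $Y$, then $\Aut^0(F)$ has
a dense orbit in $F$.
\end{lem}

\begin{proof}
Local sections of $\sM_{V'}$ annihilate $\C(Q)$. They lift to vertical vector
fields on the graph of $\phi$, hence on $\hat Y$. By
Corollary~\ref{cor:restrict}, $V'$ restricts to a system on the general fiber.
On $F\times\BB$, each branch of $W$ is the sum of a vector field on $\BB$ and a
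family of global vector fields on $F$. If $\mathcal G$ is the foliation
generated by $\fV(F)$, all branches of $W\oplus V'$ therefore lie in the
involutive sheaf $\mathcal G\boxplus T_\BB$. This forces $\mathcal G=T_F$. For
the second assertion, apply the same argument to $W$ and the foliation
generated by $H^0(F,T_F)$.
\end{proof}

The geometric generic fiber is abstractly isomorphic to $F$. So
Proposition~\ref{prop:spray} applies over $k=\C(Q)$, and gives a rational map
\begin{equation}\label{eq:s}
s:Y\times\A^m\dashrightarrow Y
\end{equation}
such that $s(y,\A^m)$ is dense in the fiber of $\phi$ through a general point
$y$. We distinguish three cases.

\subsection{First case: $W$ does not generate}

The group $\Aut^0(Y)$ preserves $\phi$, and $\fW$ is the sum of its Lie algebra
and of $\fW\cap\fV^{\ram}(Y)$. By Corollary~\ref{cor:alg}, the closure
$Y'\subsetneq Y$ of a general leaf of $W$ is rationally connected. By
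Corollary~\ref{cor:restrict}, $W$ induces a generating system on its canonical
resolution. So $Y'$ is unirational by induction. It passes through a general
point and dominates $Q$. The restriction of \eqref{eq:s} to $Y'\times\A^m$ is
therefore dominant, and $Y$ is unirational.

\subsection{Second case: $W$ generates, and $Y^0$ has a proper invariant
subvariety}

Let $Y'\subsetneq Y^0$ be a non-empty, closed, irreducible, $W$-invariant
subvariety of minimal dimension. Then $W$ has no first integral on $Y'$, since
its general level sets would be invariant. If $\hat Y'\subset\hat Y$ is the
closure, the pair $(\hat Y,\hat Y')$ is locally trivial over $Q^0$. Let
$(F,F')$ be its fiber. In particular, $Y'$ dominates $Q$.

Fix a relatively ample class on $\hat Y$. Let $P\to Q^0$ be the scheme of
isomorphisms from $(F,F')$ to the fibers of $(\hat Y,\hat Y')$ that respect this
class. It is a torsor under an algebraic group $\Sigma$, which is linear
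because $F$ is rationally connected. Let $P^0$ be the component that contains
$\mathrm{id}_F$. Then $Q^+:=P^0/\Sigma^0$ is a finite \'etale cover of $Q^0$.
Let $Y^+\to Y$ be the normalization of $Y$ in $Y^0\times_{Q^0}Q^+$.

\begin{claim}\label{cl:branch}
All branch divisors of $Y^+\to Y$ are $W$-invariant.
\end{claim}

\begin{proof}
Let $E\subset Y\setminus Y^0$ be a prime divisor that is not invariant. It does
not dominate $Q$, so some $t\in\C(Q)$ vanishes along $E$, to order $r>0$ say.
Near a general point $y\in E$, choose a coordinate $z$ with $z^r=t$. One of the
fields $v=v_a$ from \eqref{eq:puiseux} is transversal to $E$ at $y$. It is the
product of a branch of $W$ with a power of $t$, with rational exponent. Along
any path in $Q^0$ that avoids the zeros and poles of $t$,
Lemma~\ref{lem:flows} thus lets us continue $v$ analytically as a projectable
vector field defined near the entire fibers.

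Parametrize the integral curve of $v$ through $y$ by complex time, and let
$\ell$ be the image of a small circle about time $0$. It winds once around $E$.
Following the flow of the continued field along this circle yields a
continuous family of isomorphisms between the fibers over $\phi(\ell)$. They
respect $\hat Y'$ and the ample class. Near the starting point of $\ell$, these
isomorphisms are given by the local flow of the holomorphic field $v$. The time
path is closed, so the final automorphism is the identity near that point, and
hence on the whole fiber. Thus $\phi(\ell)$ lifts to a closed loop through any
point of $P$ over its starting point. So $Y^+\to Y$ is unbranched along $E$.
\end{proof}

\begin{claim}
The variety $Y'$ is rationally connected.
\end{claim}

\begin{proof}
By Claim~\ref{cl:branch} and Lemma~\ref{lem:RC}, the ramified part of $W$ is
tangent to the MRC fibration of $Y^+$. The unramified part consists of vector
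fields on $Y$ that lift to $Y^+$. The lifts lie in the Lie algebra of the group
of those automorphisms of $Y^+$ that descend to an element of $\Aut^0(Y)$. This
group maps to $\Aut^0(Y)$ with finite kernel, so it is linear, and its orbits
are also tangent to the MRC fibration. As $W$ generates, $Y^+$ is rationally
connected. Then so are $Q^+$ and $P^0$.

Pick $y_0\in F'\cap Y^0$. The image of $P^0\to\hat Y'$,
$\iota\mapsto\iota(y_0)$, is stable under the flows of $W$. By the minimality
of $Y'$, it is dense.
\end{proof}

By Corollary~\ref{cor:restrict} and induction, $Y'$ is unirational. The generic
fiber of $\hat Y\times_{Q^0}Y'\to Y'$ is a smooth projective variety over
$\C(Y')$ with a rational point. Its connected automorphism group is linear, and
has a geometrically dense orbit by Lemma~\ref{lem:fiber}. By
Fact~\ref{f:groups}, this fiber is unirational over $\C(Y')$. So
$\hat Y\times_{Q^0}Y'$ is unirational, and it dominates $Y$.

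\subsection{Third case: $W$ generates, and $Y^0$ has no proper invariant
subvariety}

The flows of $W$ preserve $\sL_W$, and hence the locus in $Y^0$ where
$\sL_W\ne T_Y$. That locus is therefore empty. Each vertical tangent vector at
a point of $F^0:=F\cap Y^0$ is then the value of a constant linear combination
of branches of $W$ and their iterated brackets. Such a combination is
projectable, so it is tangent to all of $F$. Consequently, $F^0$ lies in a
single orbit of $\Aut^0(F)$.

By equivariance, the evaluation maps of the minimal families that connect $F$
are proper over $F^0$. Members that meet $F^0$ are contained in it. The points
that can be reached from a general point by chains of length at most $l$ thus
form a complete subset of $F^0$. For large $l$ this subset is dense, so
$F^0=F$. After shrinking $Q^0$, the morphism $Y^0\to Q^0$ is proper.

Suppose that $\dim Q>0$. Since $Y$ is rationally connected, some rational curves
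meet $Y^0$ and are not contracted by $\phi$. Let $C$ be one of minimal degree
with respect to an ample divisor. Then $D\cdot C>0$. By
Corollary~\ref{cor:free}, $C$ is free, so it belongs to a covering family $\sK$.
Consider a limit cycle of $\sK$ through a point $y\in Y^0$. It is connected,
and it is not contained in the fiber through $y$, because that fiber is
disjoint from $D$. One of its components therefore meets the fiber without
being contained in it. By minimality, this component is the whole cycle. So
$\sK$ is a minimal family, which contradicts $D\cdot C>0$.

Hence $Q$ is a point, and \eqref{eq:s} shows that $Y$ is unirational.
Theorem~\ref{thm:crit} is proved. \qed

\subsection{End of the proof of Theorem~\ref{thm:fib}}

Let $Z$ be smooth, and let $V\subset\fV^{\ram}(Z)\oplus\Lie L$ be a system that
generates the foliation of $u_Z$. The closure of a general fiber is
$V$-invariant and rationally connected. By Corollary~\ref{cor:restrict}, $V$
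induces a generating system on its canonical resolution, which is then
unirational by Theorem~\ref{thm:crit}. This also completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
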